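# Choosing the ADMM penalty: global convergence and the linear rate of the best fixed penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed-form adaptive rule for the penalty parameter of ADMM that converges on every convex problem with a saddle point. It needs no clipping, damping or freezing. A second rule keeps this guarantee and attains, on each instance, the asymptotic linear rate of the best fixed penalty. An anchored variant has a finite-time counterpart of this property. We also show that the standard residual-balancing rule can diverge on two lines in the plane, and that no deterministic method attains the optimally tuned sublinear bound. The positive results build on the fixed-point relocators of Atenas, Bauschke, Dao and Tam.

## 1. Introduction

The alternating direction method of multipliers (ADMM) converges for every fixed penalty, but its speed depends strongly on that penalty. Two questions about its choice have remained open.

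1. **Convergence.** Jang, Sun, Yin and Ryu [10, §1.3] wrote in 2026 that a fully adaptive rule for the penalty "with a global convergence guarantee in the general ADMM setting is still unavailable."
2. **Speed.** Can the penalty be selected automatically so as to optimize the convergence rate? See Stellato et al. [15, §1.2].

**Best previous results.**

- He, Yang and Wang [8], Xu et al. [19], and Lorenz and Tran-Dinh [12] prove convergence when the penalty changes are summable. Adaptive rules enforce this by prescribed damping or freezing. The relocation framework [2], and its linear convergence theory [3], also impose conditions on the stepsize sequence.
- Tang and Toh [16] allow more freedom when one function is strongly convex.
- Xiao and Razaviyayn [18] allow nonsummable changes within a fixed interval, but assume that the iterates are bounded. They obtain a best-iterate residual of order $n^{-1/4}$ and regret bounds for surrogate losses.
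- Optimal fixed penalties are known for special classes, in terms of curvature or spectral data [6, 7]. Ran [14] optimizes the general sublinear bound, but his penalty depends on the unknown solution.
- For a fixed parameter with error-bound constant $\kappa$, restarted Halpern iteration takes $O(\kappa\log(1/\varepsilon))$ steps [13]. Running a grid of parameters multiplies this cost by the size of the grid.

**What is new.** Theorem 1 answers the first question. It assumes neither summable changes nor bounded iterates, and gives convergence of the iterates with last-iterate residual $o(n^{-1/2})$. Theorem 2 answers the second question for asymptotic linear rates. Theorem 3 gives a finite-time bound in which the cost of tuning is additive. Theorems 4 and 5 are the two negative results.

**Sources of the ideas.** The key idea of [2] is that Douglas–Rachford operators with different stepsizes have different fixed points, and that an explicit map relocates one fixed-point set onto another. That paper takes the stepsizes as given. We use relocation to choose them, by measuring its cost against the observable residual.

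Displacement or norm ratios appear as heuristics in [1, 12, 14]. Running maxima of the distance travelled come from the DoG stepsize [9]. Theorem 2 uses the optimism principle from bandit problems. Theorem 5 uses the alternating-chain technique of [17].

## 2. Setting and results

Let $A,B$ be maximally monotone operators on a real Hilbert space $X$, and write $J_{\gamma A}=(I+\gamma A)^{-1}$. Assume that
$$S=\{(z,u):u\in Az,\ -u\in Bz\}\neq\varnothing .$$
For $w=(z,u)\in\operatorname{gra}A$ and $\gamma>0$, define $M_\gamma w=(z^+,u^+)\in\operatorname{gra}A$ by
$$y=J_{\gamma B}(z-\gamma u),\qquad z^+=J_{\gamma A}(y+\gamma u),\qquad u^+=u+(y-z^+)/\gamma. \tag{1}$$
We study the iteration $w_{n+1}=M_{\gamma_n}w_n$.

**This includes general two-block ADMM.** Consider
$$\min f_1(\xi_1)+f_2(\xi_2)\quad\text{subject to}\quad L_1\xi_1+L_2\xi_2=c,$$
with $f_i$ closed, proper and convex, and $L_i$ bounded and linear. Assume as usual that a saddle point exists and that the ADMM subproblems are solvable for all data. Put
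$$\operatorname{gra}B=\{(L_1\xi,v):L_1^*v\in\partial f_1(\xi)\},\qquad
\operatorname{gra}A=\{(c-L_2\xi,u):-L_2^*u\in\partial f_2(\xi)\}.$$
These operators are monotone, and solvability makes them maximal by Minty's theorem. The optimality conditions of one ADMM iteration with penalty $\rho=1/\gamma$ are exactly (1), where $y=L_1\xi_1$, $z=c-L_2\xi_2$, and $u$ is the unscaled multiplier. Points of $S$ correspond to saddle points. We also call $\gamma$ the penalty.

**Residuals.** In (1), let $v=(z-y)/\gamma-u\in By$. Define
$$r_\gamma(w)=\|z-y\|=\gamma\|u+v\|,\qquad \|w\|_\gamma^2=\|z\|^2+\gamma^2\|u\|^2,$$
and let $\operatorname{dist}_\gamma$ be the associated distance. When the subscript is omitted from $r(w)$, $\|w\|$ or $\operatorname{dist}$, it is $\gamma_0$. Put
$$r_0=r(w_0),\qquad e_n=\max\{1,\gamma_0/\gamma_n\}\,r_{\gamma_n}(w_n)=\max\{\|z_n-y_n\|,\ \gamma_0\|u_n+v_n\|\}.$$
Thus $e_n$ is the KKT residual of iteration $n$, measured in fixed units. If it vanishes, then $w_n\in S$ and we stop. We assume below that this does not happen.

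### A closed-form rule

**Rule I.** Fix $\alpha\in[\frac12,1]$ and set
$$p_n=\max\Big\{1,\max_{k\le n}\frac{\|z_k-z_0\|}{r_0}\Big\},\qquad
d_n=\max\Big\{1,\max_{k\le n}\frac{\gamma_0\|u_k-u_0\|}{r_0}\Big\},\qquad
\gamma_n=\gamma_0\Big(\frac{p_n}{d_n}\Big)^{\alpha}.$$

**Theorem 1.** *Under Rule I, for every $w_0\in\operatorname{gra}A$ and $\gamma_0>0$, the sequence $w_n$ converges weakly to a point of $S$, $\gamma_n$ converges in $(0,\infty)$, and $e_n=o(n^{-1/2})$. If $\alpha=\frac12$ and $R=\operatorname{dist}(w_0,S)$, then for all $n$,*
$$e_n\le \frac{3R\log_2(16R/r_0)}{\sqrt{n+1}} .$$

The classical bound for the fixed penalty $\gamma_0$ is $R/\sqrt{n+1}$, so this guarantee loses only a logarithm. The gain can be large. Take $A=0$, $B=\partial|\cdot-R|$, $z_0=0$ and $\gamma_0=1$, with $R$ large. The fixed penalty needs $\lceil R\rceil$ steps. Rule I gives $z_{n+1}=\min\{R,\ z_n+\max\{1,z_n\}^\alpha\}$, which needs $O(\sqrt R)$ steps for $\alpha=\frac12$ and $O(\log R)$ steps for $\alpha=1$.

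### The best linear rate

Say that $\gamma$ *has rate* $q\in(0,1)$ on $\Omega\subset\operatorname{gra}A$ if, for some $C$,
$$\operatorname{dist}(M_\gamma^m w,S)\le Cq^m\operatorname{dist}(w,S)\qquad(w\in\Omega,\ m\ge0).$$

**Rule II.** Divide the iterations into epochs $k=1,2,\dots$. Epoch $k$ has $k^3$ blocks of $k^2$ iterations each. At its start, give the score $0$ to every element of
$$\Gamma_k=\{2^{j/k}\gamma_0: j\in\mathbb Z,\ |j|\le k^2\}.$$
Set $e_{-1}=r_0$. For a block consisting of iterations $n,\dots,n'$:

- If $e_{n-1}\le4^{-k}r_0$, the block is *free*. Use one $\delta\in\Gamma_k$ of smallest score throughout the block, then replace its score by $e_{n'}/e_n$.
- Otherwise use Rule I with $\alpha=\frac12$, computing the running maxima from all past iterates.

This is ordinary ADMM. Only the penalty changes, and no iterate is discarded.

**Theorem 2.** *Under Rule II, $e_n\to0$ and $w_n$ converges weakly to some $\bar w\in S$. If any $\gamma>0$ has rate $q$ on a set containing all but finitely many $w_n$, then*
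$$\limsup_n e_n^{1/n}\le q,\qquad \limsup_n\|w_n-\bar w\|^{1/n}\le q .$$

So Rule II attains the infimum of the global rates over all $\gamma\in(0,\infty)$. In finite dimensions it also attains the infimum of the local rates at $\bar w$.

For example, let $A$ be the gradient of a $\lambda_-$-strongly convex, $\lambda_+$-smooth function. The tuned penalty $(\lambda_-\lambda_+)^{-1/2}$ has rate $(1+\sqrt{\lambda_-/\lambda_+})^{-1}$ by [7]. Rule II matches or improves this rate without knowing either constant.

### A finite-time bound

Section 6 defines a method, Sweep, that uses anchored Douglas–Rachford steps. Each step costs one ADMM iteration. The inputs are $w_0$, $\gamma_0$, $\varepsilon\in(0,1)$ and an integer $J\ge0$. Let $L=\lceil\log_2(1/\varepsilon)\rceil$.

**Theorem 3.** *Sweep always terminates, with KKT residual at most $\varepsilon r_0$. If some $\gamma\in[2^{-J}\gamma_0,2^J\gamma_0]$ satisfies*
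$$\operatorname{dist}_\gamma(w,S)\le\kappa\,r_\gamma(w) \tag{2}$$
*on $\operatorname{gra}A$, or merely at the states visited, then Sweep takes at most $16\kappa(L+4J+1)$ steps.*

If ADMM with penalty $\gamma$ always halves $\operatorname{dist}_\gamma(\cdot,S)$ within $H$ iterations, then (2) holds with $\kappa=2H$ (Section 5, Step 1). With $J=L$, Sweep therefore takes $O(H\log(1/\varepsilon))$ steps, with an absolute constant, simultaneously for all such $\gamma\in[\varepsilon\gamma_0,\gamma_0/\varepsilon]$.

### Two negative results

Residual balancing [8], in the form of [5, §3.4.1], has parameters $\mu,\tau>1$. It multiplies $\rho$ by $\tau$ when the primal residual exceeds $\mu$ times the dual residual. It divides $\rho$ by $\tau$ when the dual residual exceeds $\mu$ times the primal residual. For the constraint $\xi_1-\xi_2=0$, these residuals are $\|y-z^+\|$ and $\rho\|z^+-z\|$.

**Theorem 4.** *Fix $\mu,\tau>1$ and $\rho_0>0$. Let $f_1,f_2$ be the indicator functions of the lines $\mathbb R(1,t)$ and $\mathbb R(1,0)$, with constraint $\xi_1-\xi_2=0$. Start at $z_0=(1,0)$, $u_0=0$. For all sufficiently small $t>0$, residual balancing uses only finitely many values of $\rho$, yet the iterates and residuals grow exponentially along a subsequence.*

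For the last result, consider a deterministic method that makes $2N$ resolvent calls, at points and stepsizes of its choice. Each call yields a point of $\operatorname{gra}A$ or $\operatorname{gra}B$. The method outputs two of these points, $(z,u)\in\operatorname{gra}A$ and $(y,v)\in\operatorname{gra}B$. When $S=\{(z^*,u^*)\}$, its relative error is
$$\mathcal E=\max\Big\{\frac{\|z-y\|}{\|z^*\|},\ \frac{\|u+v\|}{\|u^*\|}\Big\}.$$
This is the primal–dual normalization used in [14]. By (9) below, anchored iteration from $0$ with the tuned penalty $\|z^*\|/\|u^*\|$ gives $\mathcal E\le2/N$. If that ratio lies in $[1/K,K]$, the untuned penalty $1$ gives $\mathcal E\le(1+K)/N$.

**Theorem 5.** *For every such method and every $K\ge1$, there are convex subdifferentials $A,B$ on $\mathbb R^{4N+2}$ with $\|z^*\|/\|u^*\|\in\{K,1/K\}$ and $\mathcal E\ge(1+K)/(4N+4)$.*

For this worst-case criterion, adaptation therefore gains at most a factor $8$.

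**Scope.** Theorem 2 is asymptotic, and its schedule is not optimized. Sweep uses anchoring and discards trials, so it is not a pure penalty rule. All costs count iterations and ignore matrix refactorizations.

## 3. The cost of relocation

Let $E_\gamma(z,u)=z+\gamma u$. By Minty's theorem, $E_\gamma:\operatorname{gra}A\to X$ is a bijection. Equation (1) gives
$$E_\gamma M_\gamma=T_\gamma E_\gamma,\qquad r_\gamma(w)=\|(I-T_\gamma)E_\gamma w\|,$$
where $T_\gamma=I-J_{\gamma A}+J_{\gamma B}(2J_{\gamma A}-I)$ is the Douglas–Rachford operator. It is firmly nonexpansive, with $\operatorname{Fix}T_\gamma=E_\gamma S$ [4]. In particular $T_\gamma$, $I-T_\gamma$ and $2T_\gamma-I$ are nonexpansive.

The relocator of [2] is
$$Q_{\delta\leftarrow\gamma}=E_\delta E_\gamma^{-1}=\tfrac\delta\gamma I+(1-\tfrac\delta\gamma)J_{\gamma A}.$$
With $x_n=E_{\gamma_n}w_n$, our iteration is the relocated iteration $x_{n+1}=Q_{\gamma_{n+1}\leftarrow\gamma_n}T_{\gamma_n}x_n$.

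Parts (a)–(c) of the next lemma are standard. Part (d) says that, after relocation, the effect of changing the penalty is proportional to the residual.

**Lemma 6.** *Let $w,w'\in\operatorname{gra}A$, $w^*\in S$ and $\gamma,\delta>0$.*

*(a) $\|w-w'\|_\gamma\le\|E_\gamma w-E_\gamma w'\|\le\sqrt2\|w-w'\|_\gamma$. Also $\|M_\gamma w-w\|_\gamma\le r_\gamma(w)$ and $r_\gamma(M_\gamma w)\le r_\gamma(w)$.*

*(b) $\|M_\gamma w-w^*\|_\gamma^2+r_\gamma(w)^2\le\|w-w^*\|_\gamma^2$.*

*(c) As functions of $\gamma$, $r_\gamma(w)$ is nondecreasing and $r_\gamma(w)/\gamma$ is nonincreasing.*

*(d) $\|E_\gamma M_\delta w-E_\gamma M_\gamma w\|\le2|1-\gamma/\delta|\,r_\delta(w)$.*

*Proof.* (a) Expand the square and use monotonicity of $A$ and Cauchy–Schwarz. The last two claims follow from $E_\gamma M_\gamma=T_\gamma E_\gamma$ and nonexpansiveness of $T_\gamma$.

(b) Put $\bar z=z-z^*$, $\bar y=y-z^*$ and $\bar u=\gamma(u-u^*)$. Monotonicity of $B$ gives $\langle\bar y,\bar z-\bar u-\bar y\rangle\ge0$. By (a), the left side of (b) is at most
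$$\|\bar y+\bar u\|^2+\|\bar z-\bar y\|^2=\|\bar z\|^2+\|\bar u\|^2-2\langle\bar y,\bar z-\bar u-\bar y\rangle .$$

(c) Let $y_\gamma=J_{\gamma B}(z-\gamma u)$ and $g_\gamma=(z-y_\gamma)/\gamma\in u+By_\gamma$. Then
$$\langle g_\gamma-g_\delta,\,y_\gamma-y_\delta\rangle\ge0,\qquad y_\gamma-y_\delta=\delta g_\delta-\gamma g_\gamma. \tag{3}$$
By Cauchy–Schwarz, $(\|g_\gamma\|-\|g_\delta\|)(\gamma\|g_\gamma\|-\delta\|g_\delta\|)\le0$. For $\gamma<\delta$ this forces $\|g_\gamma\|\ge\|g_\delta\|$ and $\gamma\|g_\gamma\|\le\delta\|g_\delta\|$.

(d) We have $\gamma(g_\gamma-g_\delta)=(\delta-\gamma)g_\delta-(y_\gamma-y_\delta)$. Hence (3) gives $\|y_\gamma-y_\delta\|\le|\delta-\gamma|\,r_\delta(w)/\delta$. If $M_\delta w=(z^+,u^+)$, then
$$E_\gamma M_\delta w-E_\gamma M_\gamma w=y_\delta-y_\gamma+(\gamma-\delta)(u^+-u).$$
Finally, $\|u^+-u\|\le r_\delta(w)/\delta$ by (a). ∎

In Sections 4–6 we replace $(z,u,\gamma)$ by $(z/r_0,\ \gamma_0u/r_0,\ \gamma/\gamma_0)$, so that $\gamma_0=r_0=1$. For any sequence of penalties, (a) and (c) then give
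$$r(w_n)\le e_n\le\max\{\gamma_n,1/\gamma_n\}\,r(w_n),\qquad r(w_{n+1})\le e_n,\qquad\|w_{n+1}-w_n\|\le e_n. \tag{4}$$

## 4. Proof of Theorem 1

Rule I changes the penalty only when an iterate sets a new distance record. Such an iterate is far from a given solution once the record is large. Each change then produces a term of favourable sign in the energy inequality.

We prove a version that also covers Rule II.

**Proposition 7.** *Suppose $\gamma_n$ follows Rule I for $n\notin F$ and is arbitrary for $n\in F$, where $\sum_{n\in F}e_n<\infty$. Then $p_n$ and $d_n$ are bounded, $\sum_n e_n^2<\infty$, and $w_n$ converges weakly to a point of $S$.*

*Proof.* Fix $w^*\in S$ and write
$$P_n=\|z_n-z^*\|^2,\quad D_n=\|u_n-u^*\|^2,\quad R_p=\sqrt{P_0},\quad R_d=\sqrt{D_0}.$$
Put $\beta=2\alpha\in[1,2]$. For $n\notin F$, put $\sigma_n=r_{\gamma_n}(w_n)/p_n^\alpha$, so that $e_n=\max\{p_n,d_n\}^\alpha\sigma_n$. Dividing Lemma 6(b) by $p_n^\beta$ gives
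$$\frac{P_{n+1}-P_n}{p_n^\beta}+\frac{D_{n+1}-D_n}{d_n^\beta}\le-\sigma_n^2\qquad(n\notin F). \tag{5}$$

For $n\in F$, (4) gives $P_{n+1}-P_n\le e_n(2p_n+2R_p+e_n)$, and similarly for $D_n$. Since $\beta\ge1$ and $e_n$ is bounded on $F$, the left side of (5) is at most $Ce_n$ there. So the partial sums of the left side of (5), over all indices, are bounded above.

*Boundedness.* Summation by parts gives
$$\sum_{k<n}\frac{P_{k+1}-P_k}{p_k^\beta}=\frac{P_n}{p_n^\beta}-P_0+\sum_{k<n}P_{k+1}\big(p_k^{-\beta}-p_{k+1}^{-\beta}\big).$$
If $p_{k+1}>p_k$, then $\|z_{k+1}-z_0\|=p_{k+1}$, and hence $P_{k+1}\ge(p_{k+1}-R_p)_+^2$. The right side is therefore at least
$$-P_0+\beta\int_1^{p_n}(s-R_p)_+^2\,s^{-\beta-1}\,ds .$$
This integral diverges as $p_n\to\infty$, because $\beta\le2$. The same estimate holds for the dual terms. Hence both $p_n$ and $d_n$ increase to finite limits $p_\infty$ and $d_\infty$. In particular, $w_n$ is bounded.

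*Convergence.* Let $V_n=P_n/p_n^\beta+D_n/d_n^\beta$. The weights are nonincreasing, so $V_{n+1}\le V_n-\sigma_n^2$ off $F$ and $V_{n+1}\le V_n+Ce_n$ on $F$. Thus $V_n$ converges and $\sum e_n^2<\infty$. With $\bar\gamma=(p_\infty/d_\infty)^\alpha$, it follows that $\|w_n-w^*\|_{\bar\gamma}$ converges for every $w^*\in S$.

The operator $\mathcal K(y,u)=(By+u)\times(A^{-1}u-y)$ is the sum of a maximally monotone operator and a bounded skew operator. It is therefore maximally monotone, and its graph is sequentially closed in the weak–strong topology [4, Cor. 25.5, Prop. 20.38]. Its zero set is $S$. For $y_n'=J_B(z_n-u_n)$ we have
$$(z_n-y_n',\,z_n-y_n')\in\mathcal K(y_n',u_n),\qquad\|z_n-y_n'\|=r(w_n)\le e_n\to0 .$$
So every weak sequential cluster point of $w_n$ lies in $S$. Opial's lemma [4, Lemma 2.47] gives weak convergence. ∎

Now take $F=\varnothing$. Only the rates in Theorem 1 remain to be proved.

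Since $\gamma_{n+1}/\gamma_n\le(p_{n+1}/p_n)^\alpha$, Lemma 6(a,c) gives $\sigma_{n+1}\le\sigma_n\le\sigma_0=1$. A nonincreasing square-summable sequence is $o(n^{-1/2})$, so $e_n=o(n^{-1/2})$.

Next, $\|z_{n+1}-z_n\|\le p_n^\alpha\sigma_n\le p_n$ and $\|u_{n+1}-u_n\|\le d_n^\alpha\sigma_n\le d_n$. Hence $p_{n+1}\le2p_n$ and $d_{n+1}\le2d_n$.

Let $\alpha=\frac12$ and $\phi_k=P_k-P_0$. Then $\phi_k\ge\|z_k-z_0\|^2-2R_p\|z_k-z_0\|$, so $\phi_k/p_k\ge-2R_p$. If $p_{k+1}>p_k$, the inequality $x-1\le\log_2x$ on $[1,2]$ gives
$$\phi_{k+1}\Big(\frac1{p_k}-\frac1{p_{k+1}}\Big)\ge(p_{k+1}-2R_p)\Big(\frac{p_{k+1}}{p_k}-1\Big)\ge p_{k+1}-p_k-2R_p\log_2\frac{p_{k+1}}{p_k}.$$
Summation by parts yields
$$\sum_{k\le n}\frac{\phi_{k+1}-\phi_k}{p_k}\ge p_{n+1}-1-2R_p\log_2(2p_{n+1}),$$
and the same holds for the dual terms.

Put $m=\max\{p_{n+1},d_{n+1}\}$, $\Sigma=\sum_{k\le n}\sigma_k^2$ and $Y=\|w_0-w^*\|$. Lemma 6(b) gives $Y\ge1$. Summing (5), we obtain
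$$\Sigma+m\le1+2\sqrt2\,Y\log_2(2m)\le4Y\log_2(2m)\le\frac m2+4Y\log_2(16Y).$$
The last step uses $\log_2x\le x$ at $x=m/(8Y)$. The arithmetic–geometric mean inequality now gives $m\Sigma\le8Y^2\log_2^2(16Y)$. Finally,
$$e_n^2\le m\sigma_n^2\le \frac{m\Sigma}{n+1}.$$
Taking the infimum over $w^*\in S$ and undoing the scaling proves Theorem 1. ∎

## 5. Proof of Theorem 2

In a free block $n,\dots,n'$ of epoch $k$, Lemma 6(a) and (4) give
$$e_{n'}\le\dots\le e_n\le2^ke_{n-1}\le2^{-k}. \tag{6}$$
The sum of $e_i$ over all free blocks is thus at most $\sum_kk^52^{-k}<\infty$. Proposition 7 proves the convergence claims and shows that $p_n,d_n$ are bounded.

Now suppose that $\gamma$ has rate $q$ on a set $\Omega$ containing all late iterates. Fix $q'\in(q,1)$. Constants below may depend on the run and on $q'$, but not on $n$ or $k$.

**Step 1: an error bound.** Choose $H$ such that $\operatorname{dist}_\gamma(M_\gamma^Hw,S)\le\frac12\operatorname{dist}_\gamma(w,S)$ on $\Omega$. Lemma 6(a) gives $\|M_\gamma^Hw-w\|_\gamma\le Hr_\gamma(w)$. By the triangle inequality,
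$$\operatorname{dist}_\gamma(w,S)\le2Hr_\gamma(w)\qquad(w\in\Omega).$$
Conversely, $r_\gamma\le\operatorname{dist}_\gamma(\cdot,S)$ everywhere, by Lemma 6(b). Hence $r_\gamma(M_\gamma^mw)\le C_1q^mr_\gamma(w)$ for all $w\in\Omega$ and $m\ge0$.

**Step 2: late Rule I blocks contract.** Let
$$\psi_i^2=\inf_{w^*\in S}\Big(\frac{\|z_i-z^*\|^2}{p_i}+\frac{\|u_i-u^*\|^2}{d_i}\Big).$$
At a Rule I step, (5) gives $\psi_{i+1}^2\le\psi_i^2-\sigma_i^2$. At late Rule I steps, the four quantities $\psi_i$, $\sigma_i$, $e_i$ and $r(w_i)$ are within constant factors of one another. This follows from Step 1, Lemma 6(c), and boundedness of $p_i,d_i$.

So $\psi_{i+1}\le\theta\psi_i$ at these steps, for some $\theta\in(0,1)$. Since $r(w_n)\le e_{n-1}$, every late Rule I block starting at $n$ satisfies
$$e_i\le C_2\theta^{\,i-n+1}e_{n-1}\qquad(n\le i\le n'). \tag{7}$$

**Step 3: penalties near $\gamma$ are almost as good.** Choose $\ell\ge1$ with $C_1q^\ell<(q')^\ell$. Lemma 6(a,d), nonexpansiveness of $T_\gamma$ and induction give
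$$\|E_\gamma M_\delta^\ell w-E_\gamma M_\gamma^\ell w\|\le2\ell|1-\gamma/\delta|\,r_\delta(w).$$
Put $\chi=\max\{\delta/\gamma,\gamma/\delta\}$. Since $I-T_\gamma$ is nonexpansive, Step 1 and Lemma 6(c) give
$$r_\delta(M_\delta^\ell w)\le\chi\big(\chi C_1q^\ell+2\ell|1-\gamma/\delta|\big)\,r_\delta(w)\qquad(w\in\Omega).$$
The factor on the right is at most $(q')^\ell$ for all $\delta$ in some neighbourhood $U$ of $\gamma$. Apply this at every $\ell$-th iterate of a block. A late free block with $\delta\in U$ then has score at most
$$s_k=(q')^{k^2-\ell}.$$

**Step 4: few free blocks are bad.** For large $k$, the grid $\Gamma_k$ meets $U$. So throughout epoch $k$ some element has score at most $s_k$. An element whose score exceeds $s_k$ is therefore never chosen again in that epoch. Consequently, at most $|\Gamma_k|=2k^2+1$ free blocks of the epoch have score above $s_k$.

**Step 5: accounting.** Put $\vartheta=\max\{\theta,q'\}$, and let $k$ be large. By (6) and (7), every block satisfies $e_i\le2^ke_{n-1}$ for $n\le i\le n'$. By (6), (7) and Step 4, all but $2k^2+1$ blocks also satisfy
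$$e_{n'}\le2^k\vartheta^{k^2-\ell}e_{n-1}.$$
Thus epoch $k$, which has $k^5$ iterations, multiplies the residual by at most $\vartheta^{k^5}\exp(O(k^4))$. Any initial part of the epoch multiplies it by at most $2^{k^4}$.

If iteration $n$ lies in epoch $k$, then $n\asymp k^6$, and the earlier epochs contain $n-O(k^5)$ iterations. Therefore
$$\log e_n\le n\log\vartheta+O(n^{5/6}). \tag{8}$$
In particular, the test $e_{n-1}\le4^{-k}$ eventually always succeeds, so all late blocks are free. The same accounting then proves (8) with $q'$ in place of $\vartheta$.

Letting $q'\downarrow q$ proves the residual rate. By (4), the iterates converge strongly and $\|w_n-\bar w\|\le\sum_{i\ge n}e_i$. This proves their rate. ∎

## 6. Sweep and the proof of Theorem 3

We use Lieder's theorem [11]. If $G$ is nonexpansive, $Gx^*=x^*$, and
$$x^{i+1}=\tfrac1{i+2}x^0+\tfrac{i+1}{i+2}Gx^i,$$
then $\|x^i-Gx^i\|\le2\|x^0-x^*\|/(i+1)$. For $G=2T_\delta-I$ and $w'=E_\delta^{-1}x^{N-1}$, this gives
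$$r_\delta(w')\le\|x^0-E_\delta w^*\|/N\qquad(w^*\in S). \tag{9}$$
A *trial* of length $N$ from $w$ takes $x^0=E_\delta w$. It computes $r_\delta(w)$, $w'$ and $r_\delta(w')$ with $N$ evaluations of $T_\delta$.

**Sweep.** For $N=1,2,4,\dots$, set $w=w_0$ and $j=-J$, and repeat the following while $j\le J$.

1. Run a trial of length $N$ from $w$ with $\delta=2^j\gamma_0$.
2. If $\max\{1,\gamma_0/\delta\}\,r_\delta(w')\le\varepsilon r_0$, return $w'$.
3. If $r_\delta(w')\le\frac12r_\delta(w)$, the trial *succeeds*: replace $w$ by $w'$. Otherwise keep $w$ and increase $j$ by one.

*Proof of Theorem 3.* Fix $N$ and follow the quantity $r_\delta(w)/\delta$. By Lemma 6(c), it starts at most $2^J$ and does not increase when $\delta$ doubles. Each success at least halves it. Thus relocation preserves all progress made with earlier penalties.

After $s$ successes, the residual in the stopping test is at most $2^{2J-s}$. So there are at most $L+2J$ successes and at most $2J+1$ failures. The cost for this $N$ is at most $N(L+4J+1)$.

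By (9), the first trial passes the stopping test once $N$ is large enough. Hence Sweep always terminates.

Now assume (2). Applying it at $w_0$, together with Lemma 6(b), shows that $\kappa\ge1$. Some grid value $\delta$ is within a factor $\sqrt2$ of $\gamma$.

- If $\delta\ge\gamma$, then $\operatorname{dist}_\delta\le\sqrt2\operatorname{dist}_\gamma$ and $r_\gamma\le r_\delta$.
- If $\delta\le\gamma$, then $\operatorname{dist}_\delta\le\operatorname{dist}_\gamma$ and $r_\gamma\le\sqrt2\,r_\delta$.

In both cases $\operatorname{dist}_\delta(w,S)\le\sqrt2\kappa\,r_\delta(w)$. By (9) and Lemma 6(a), a trial with this $\delta$ satisfies $r_\delta(w')\le2\kappa\,r_\delta(w)/N$.

For $N\ge4\kappa$ such a trial cannot fail, so Sweep stops without moving past this $\delta$. The last $N$ used is less than $8\kappa$, and the values of $N$ used sum to less than $16\kappa$. ∎

## 7. Proof of Theorem 4

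Here the resolvents are the projections onto the two lines. Write
$$z_n=(1+t^2)^{-n}(a_n,0),\qquad u_n=(1+t^2)^{-n}(0,b_n),\qquad h_n=t\rho_n,\qquad k_n=t/\rho_n .$$
Then $h_nk_n=t^2$, and substitution in (1) gives
$$a_{n+1}=a_n-k_nb_n,\qquad b_{n+1}=b_n+h_na_n .$$
The same substitution shows that the primal and dual residuals of this iteration are $t\|z_{n+1}\|$ and $t\|u_{n+1}\|$. Residual balancing therefore sets
$$h_n=\tau h_{n-1}\ \text{ if }|a_n|>\mu|b_n|,\qquad k_n=\tau k_{n-1}\ \text{ if }|b_n|>\mu|a_n|,$$
and otherwise changes nothing. This also holds for $n=0$ if we define $\rho_{-1}=\rho_0/\tau$. The whole system is invariant under the quarter turn $(a,b,h,k)\mapsto(b,-a,k,h)$.

Call time $n$ *ready* if
$$a_n>0,\qquad0\le b_n\le h_{n-1}a_n,\qquad h_{n-1},k_{n-1}\le\tau/\mu .$$
Time $0$ is ready when $t$ is small. Below, $O(\cdot)$ and $o(\cdot)$ refer to $t\to0$ and depend only on $\mu$ and $\tau$.

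**Claim.** *If $n$ is ready, then within $O(\log(1/t))$ steps there is a time $n'>n$ that is ready after a quarter turn, with $b_{n'}\ge(\mu-o(1))a_n$. In between, $h,k\le\tau^2/\mu$.*

Normalize to $n=0$ and $a_0=1$. While $a>0$, the sequence $a$ is nonincreasing, and $b$ is nonnegative and nondecreasing. There are three phases, of which the first two may be empty.

*Phase 1: $\mu b<a$.* Here $h$ grows by the factor $\tau$ at each step, starting from $h_{-1}\ge t^2\mu/\tau$. A step with $h_i\ge1/\mu$ ends the phase, since then $\mu b_{i+1}\ge a_i\ge a_{i+1}$. So the phase lasts $O(\log(1/t))$ steps, and $h\le\tau^2/\mu$ throughout.

Put $c=\tau/(\tau-1)$. Up to and including the exit time,
$$b_i\le\sum_{j=-1}^{i-1}h_j\le c\,h_{i-1}.$$
Each step therefore lowers $a$ by $k_ib_i\le ct^2$. At exit, $a=1-o(1)$ and $b\ge a/\mu$. So the most recent value $h_*$ of $h$ is at least $1/(2c\mu)$.

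*Phase 2: $a/\mu\le b\le\mu a$.* Here $h=h_*$ and $k=t^2/h_*=O(t^2)$. Each step multiplies $a$ by $1-O(t^2)$ and raises $b/a$ by at least $h_*$. After $O(1)$ steps we have $b>\mu a$, still with $a=1-o(1)$.

*Phase 3: $b>\mu a>0$.* Now $k$ grows by the factor $\tau$ at each step, starting from a value of order $t^2$. The phase continues until $a\le0$. This happens no later than the first step with $k\ge1/\mu$, so it takes $O(\log(1/t))$ steps. At the exit time $n'$,
$$0\le-a_{n'}\le k_{n'-1}b_{n'-1}\le k_{n'-1}b_{n'},\qquad k_{n'-1}\le\tau/\mu,\qquad h_{n'-1}\le h_*/\tau\le\tau/\mu .$$
Also $b_{n'}\ge\mu-o(1)$. This proves the claim.

Apply the claim repeatedly, using the quarter-turn symmetry. In the original variables, each application multiplies the leading coordinate by at least
$$(\mu-o(1))(1+t^2)^{-O(\log(1/t))}\ge\tfrac{1+\mu}{2}>1$$
when $t$ is small. For fixed $t$ the stages have bounded length, so the iterates and residuals grow exponentially along the ready times. Finally, $\rho_n\in\rho_0\tau^{\mathbb Z}$ and $h_n,k_n\le\tau^2/\mu$, so only finitely many penalties occur. ∎

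## 8. Proof of Theorem 5

Let $m=2N+2$, and let $b_1,\dots,b_m$ be orthonormal in $\mathbb R^{4N+2}$. Write $x_i=\langle x,b_i\rangle$, and let $x^\perp$ be the component of $x$ orthogonal to all the $b_i$. For $\omega>0$, take $A=\partial f$ and $B=\partial g$, where
$$f(x)=\tfrac12(x_1-1)^2+\tfrac\omega2x_m^2+\tfrac12\|x^\perp\|^2+\iota\{x_2=x_3,\dots,x_{m-2}=x_{m-1}\},$$
$$g(x)=\iota\{x_1=x_2,\ x_3=x_4,\dots,x_{m-1}=x_m\}.$$
Here $\iota$ denotes the indicator function, and within each function the constrained pairs are disjoint.

The unique point of $S$ has $z_i^*=1/(1+\omega)$ and $u_i^*=(-1)^i\omega/(1+\omega)$, with no orthogonal components. Hence
$$\|z^*\|=\frac{\sqrt m}{1+\omega},\qquad\|u^*\|=\frac{\omega\sqrt m}{1+\omega}.$$

We choose the $b_i$ while the method runs. After query $k$ is posed, choose $b_k$ orthogonal to the first $k$ query points and to $b_1,\dots,b_{k-1}$. Choose the last two vectors orthogonal to all queries and all earlier vectors. The dimension $4N+2$ suffices for this.

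Query $k$ then has zero coordinates for $i\ge k$. Both resolvents act separately on single coordinates, on adjacent pairs, and on $x^\perp$. So the answer has zero coordinates for $i>k$. It is determined by the query and $b_1,\dots,b_k$, and it does not depend on $\omega$. The construction is therefore consistent. The output is independent of $\omega$ and has $z_m=u_m=0$.

The relations $u\in\partial f(z)$ and $v\in\partial g(y)$ now give
$$z_1-u_1=1,\qquad z_1=\sum_{i=1}^m(-1)^{i+1}(z_i-y_i),\qquad u_1=\sum_{i=1}^m(u_i+v_i).$$
By Cauchy–Schwarz, $\|z-y\|+\|u+v\|\ge1/\sqrt m$.

If $\|z-y\|\ge1/(2\sqrt m)$, choose $\omega=K$. Otherwise $\|u+v\|\ge1/(2\sqrt m)$, and we choose $\omega=1/K$. In either case
$$\mathcal E\ge\frac{1+K}{2m}=\frac{1+K}{4N+4}.\qquad∎$$
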